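\documentclass[11pt,a4paper]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[top=3cm,bottom=3cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thmABC}{Theorem}
\renewcommand{\thethmABC}{\Alph{thmABC}}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\C}{\mathcal{C}}
\newcommand{\Cp}{\mathcal{C}_{+1}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\GL}{GL}
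\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Stab}{Stab}

\begin{document}

\title{An elementary construction of functor morphing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Functor morphing, due to Crisp, Meir and Onn, labels each irreducible representation of the automorphism group of a finite module by a functor and an irreducible representation of the automorphism group of that functor. We give a short, self-contained proof of the theorems behind this construction. Invariant theory and tensor categories are replaced by a single computation of fixed vectors in a quotient of a permutation representation.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

One way to organise the irreducible representations of a group is to ask, for each of them, which is the smallest standard representation that contains it. In Harish-Chandra theory the standard representations are parabolically induced, and the answer is the cuspidal support. In the work of Gurevich and Howe on $\GL_n(\F_q)$ they are the permutation representations on tuples of vectors, and the answer is the tensor rank. Any scheme of this kind has to show that the smallest standard representation is unique, and then has to parametrise the constituents that appear in it for the first time.

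\smallskip

Crisp, Meir and Onn \cite{CMO} did both for the automorphism group of an arbitrary finite module over a finite ring. This class of groups includes $\GL_n(\Z/p^\ell)$ and the parabolic subgroups of $\GL_n(\F_q)$. Their proof goes through a description, obtained from invariant theory, of all the intertwiners between the standard representations. The purpose of this paper is to prove their theorems directly, using only Yoneda's lemma, the Krull--Schmidt theorem and complete reducibility.

\subsection{Main results}
Let $R$ be a finite ring and let $K$ be an algebraically closed field of characteristic zero. Fix pairwise non-isomorphic finite indecomposable $R$-modules $M_1,\ldots,M_n$, and let $\C$ be the category of their finite direct sums. Let $\Cp$ be the category of additive functors from $\C$ to finite abelian groups. (In \cite{CMO} the ring is an algebra over a finite quotient of a discrete valuation ring, and functors are linear over that quotient. This gives the same category, since scalars act on $F(X)$ through their action on $X$.) We write $F'\preccurlyeq F$ when $F'$ is isomorphic to a subquotient of $F$, and $F'\prec F$ when in addition $F'\not\cong F$.

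Fix $M=M_1^{a_1}\oplus\cdots\oplus M_n^{a_n}$ with $a_i\geq 0$, and put $G=\Aut_R(M)$. For $F\in\Cp$, the groups $G$ and $\Aut(F)$ have commuting actions on the set $F(M)$, and hence on the vector space $KF(M)$ with basis $\{u_x\mid x\in F(M)\}$. An irreducible representation of $G$ is \emph{$F$-typical} if it occurs in $KF(M)$ but in no $KF'(M)$ with $F'\prec F$. The following three results are Theorems A, B and C of \cite{CMO}.

\begin{thmABC}\label{thm:A}
Every irreducible representation $V$ of $G$ is $F$-typical for exactly one $F\in\Cp$, up to isomorphism. Moreover, $V$ occurs in $KF'(M)$ if and only if $F\preccurlyeq F'$.
\end{thmABC}

Let $\ol{KF(M)}$ be the sum of the $F$-typical subrepresentations of $KF(M)$. It is a sum of isotypic components, so $\Aut(F)$ preserves it.

\begin{thmABC}\label{thm:B}
For all $F\in \Cp$ and $M\in\C$, the action of $\Aut(F)$ defines a surjective algebra homomorphism
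\[
\Phi_F(M):K\Aut(F)\longrightarrow \End_G\bigl(\ol{KF(M)}\bigr).
\]
It is an isomorphism when $M$ is large enough; the condition $a_i\geq 2|F(M_i)|$ for all $i$ suffices.
\end{thmABC}

It follows that when $V$ is $F$-typical, $\wt V=\Hom_G(\ol{KF(M)},V)$ is an irreducible representation of $\Aut(F)$; see \S\ref{subsec:consequences}. The pair $(F,\wt V)$ is the \emph{functor morphing} of $(M,V)$. To compare the two pairs, let $\Supp$ count the isomorphism classes of indecomposable direct summands of an object, and set
\[
\deg(M,V)=(\dim V,|G|,\Supp(M)),\qquad \deg(F,\wt V)=(\dim \wt V,|\Aut(F)|,\Supp(F)).
\]
For $X\in\C$ we write $F_X=\Hom_R(X,-)\in\Cp$.

\begin{thmABC}\label{thm:C}
Suppose that all the $a_i$ are positive, and let $(F,\wt V)$ be the functor morphing of $(M,V)$. Then $\deg(F,\wt V)\leq\deg(M,V)$ lexicographically. In the case of equality $F\cong F_M$, and $\wt V$ corresponds to $V$ under the isomorphism $\Aut(F_M)\cong G$.
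\end{thmABC}

The proofs rest on one statement. We divide $KF(M)$ by the vectors that visibly come from a proper subfunctor or a proper quotient of $F$, and call the result $Q_F$. Proposition~\ref{prop:fixed} says that the vectors of $Q_F$ fixed by the stabiliser of a point $y\in F'(M)$ are spanned by the images of $y$ under epimorphisms onto $F$. For general $F'$ this gives Theorem~\ref{thm:A}, and for $F'=F$ it gives the surjectivity in Theorem~\ref{thm:B}. Injectivity is detected by one explicit linear form. The analysis of the equality case by means of a directed graph \cite[Theorem D]{CMO} is a separate matter, and we do not treat it.

\subsection{Context and related works}
The theorems above are known, and what we contribute is their proof. No result from the works discussed here is assumed.

\subsubsection{Representation theory}
For $R=\F_q$, Theorems~\ref{thm:A} and~\ref{thm:B} correspond to the tensor rank and the eta correspondence of Gurevich and Howe; see \cite{GH}. Meir \cite{MeirImage} recently determined the image of functor morphing, and with it the exact range in which $\Phi_F(M)$ is injective. His argument takes Theorems~\ref{thm:A} and~\ref{thm:B}, and the description of intertwiners in \cite{CMO}, as input. Our linear form proves injectivity in the whole of that range; see Remark~\ref{rem:sharp}.

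We borrow several ideas. Testing a representation against stabilisers of points is done in \cite[\S4]{CMO}. A presentation of $\ol{KF(M)}$ like our $Q_F$ is obtained in \cite[\S6.4]{CMO} for general linear groups over quotients of discrete valuation rings, as a consequence of the general theory. Lemma~\ref{lem:orbit} is a classical property of finite rings; see Bass \cite[Lemma 6.4]{Bass} and Wood \cite[Proposition 5.1]{Wood}. To our knowledge, Proposition~\ref{prop:fixed} and its use as the starting point of the theory are new.

\subsubsection{Tensor categories}
The proof in \cite{CMO} applies the main theorem of \cite{MeirInt} to the Hopf algebra $KM$ in order to span the intertwiners between its tensor powers. It then realises each $KF(M)$ inside a tensor power, deduces that $\Hom_G(KF(M),KF'(M))$ is spanned by operators attached to subfunctors of $F\oplus F'$, and factors these operators through common subquotients. A further argument shows that they are independent for large $M$. As noted in \cite{CMO}, Theorem~\ref{thm:B} can also be derived from Knop's theory of tensor envelopes \cite[Corollary 5.3 and Theorem 9.8]{Knop}, which is built on the same calculus of relations. We do not need to construct, compose or factor these operators. The trace they leave in our proof is the subfunctor on which we induct, which is one of the two kernels that Goursat's lemma attaches to a relation.

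\section{Generators, coset sums and fixed vectors}\label{sec:fixed}

The category $\Cp$ is abelian, with kernels and cokernels computed objectwise. Put $|F|=\prod_i|F(M_i)|$. This number drops on passing to a proper subfunctor or a proper quotient. Hence $\preccurlyeq$ is a partial order on isomorphism classes, and every epimorphism $F\to F$ is an automorphism.

By Yoneda's lemma an element $x\in F(X)$ defines a morphism
\[
\wh x:F_X\to F,\qquad \varphi\mapsto F(\varphi)(x),
\]
which depends additively on $x$. Its image $\gen{x}$ is the smallest subfunctor of $F$ that contains $x$. We call $x$ a \emph{generator} if $\gen x=F$. The group $F(M)$ is a left module over the finite ring $E=\End_R(M)$, and $\gen x(M)=Ex$ for $x\in F(M)$.

\subsection{Orbits}

\begin{lemma}\label{lem:orbit}
If $x,x'\in F(M)$ and $\gen x=\gen{x'}$, then $x'=gx$ for some $g\in G$.
\end{lemma}

\begin{proof}
Write $x'=ax$ and $x=bx'$ with $a,b\in E$. As $E$ is finite, there is $k\geq1$ for which $e=(ba)^k$ and $f=(ab)^k$ are idempotents. Then $ex=x$, and $a$ restricts to an isomorphism $eM\to fM$, with inverse induced by $(ba)^{k-1}b$. The Krull--Schmidt theorem gives an isomorphism $(1-e)M\to(1-f)M$. The direct sum of these two isomorphisms is an element $g\in G$ with $ge=ae$, and so $gx=gex=aex=x'$.
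\end{proof}

\subsection{The representation $Q_F$}
For every subfunctor $F_0\subseteq F$ there are $G$-equivariant injections
\begin{equation}\label{eq:injections}
KF_0(M)\hookrightarrow KF(M),\qquad K(F/F_0)(M)\hookrightarrow KF(M).
\end{equation}
The first is the inclusion, and the second sends a coset of $F_0(M)$ to the sum of its elements.

\begin{definition}
Let $D_F\subseteq KF(M)$ be the sum of the images of the first map for all $F_0\neq F$ and of the second map for all $F_0\neq0$. Set $Q_F=KF(M)/D_F$, and write $[x]$ for the class of $u_x$. Thus $Q_F$ is spanned by the symbols $[x]$, $x\in F(M)$, subject to the relations
\begin{align}
[x]&=0 &&\text{if $x$ is not a generator,}\label{eq:R1}\\
\textstyle\sum_{x'\in x+F_0(M)}[x']&=0 &&\text{if $x\in F(M)$ and $0\neq F_0\subseteq F$.}\label{eq:R2}
\end{align}
Both $G$ and $\Aut(F)$ act on $Q_F$.
\end{definition}

\begin{proposition}\label{prop:fixed}
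Let $F,F'\in\Cp$, let $y\in F'(M)$, and let $H=\Stab_G(y)$. Then $Q_F^H$ is spanned by the vectors $[\alpha(y)]$, where $\alpha$ runs over the epimorphisms $\gen y\to F$.
\end{proposition}

\begin{proof}
These vectors are fixed by $H$ because $\alpha$ is natural. Let $W$ be their span, let $p=|H|^{-1}\sum_{h\in H}h$, and let $N=\Ker\wh y\subseteq F_M$. We show that $p[x]\in W$ for every $x\in F(M)$, by induction on $|F_0|$, where $F_0=\wh x(N)\subseteq F$.

If $F_0=0$, then $\wh x$ factors through $F_M/N\cong\gen y$. So $x=\alpha(y)$ for some $\alpha:\gen y\to F$, and $p[x]=[x]$. This vector lies in $W$ if $\alpha$ is an epimorphism, and is zero by \eqref{eq:R1} otherwise.

If $F_0\neq0$, then \eqref{eq:R2} gives
\begin{equation}\label{eq:averaged}
\sum_{x'\in x+F_0(M)}p[x']=0.
\end{equation}
Every $x'$ in this sum satisfies $\wh{x'}(N)\subseteq F_0$, since $\wh{x'}-\wh x$ has image in $F_0$. When the inclusion is strict, $p[x']\in W$ by induction. When it is an equality, consider the subfunctors $\gen{(x,y)}$ and $\gen{(x',y)}$ of $F\oplus F'$. Both contain $F_0\oplus 0$, which is the image of $N$ under each of $(\wh x,\wh y)$ and $(\wh{x'},\wh y)$. Their generators agree modulo $F_0\oplus0$, so they are equal. By Lemma~\ref{lem:orbit} some $g\in G$ takes $(x,y)$ to $(x',y)$. Then $g\in H$, and therefore $p[x']=p[x]$.

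The second case occurs at least once, for $x'=x$. So \eqref{eq:averaged} shows that a positive integer multiple of $p[x]$ lies in $W$, and hence $p[x]\in W$.
\end{proof}

\begin{corollary}\label{cor:subquotient}
If $Q_F$ and $KF'(M)$ have a common irreducible constituent, then $F\preccurlyeq F'$.
\end{corollary}

\begin{proof}
There is a non-zero $G$-map $KF'(M)\to Q_F$. It sends some $u_y$ to a non-zero vector, which is fixed by $\Stab_G(y)$. By Proposition~\ref{prop:fixed}, $F$ is a quotient of $\gen y\subseteq F'$.
\end{proof}

\section{Typical representations and proofs of Theorems A and B}

\begin{lemma}\label{lem:identify}
The projection $KF(M)\to Q_F$ restricts to an isomorphism $\ol{KF(M)}\cong Q_F$ of representations of $G\times\Aut(F)$.
\end{lemma}

\begin{proof}
No constituent of $D_F$ is $F$-typical, by the definition of $D_F$. Every constituent of $Q_F$ is $F$-typical, by Corollary~\ref{cor:subquotient}. Complete reducibility gives $KF(M)=\ol{KF(M)}\oplus D_F$.
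\end{proof}

From now on we identify $\ol{KF(M)}$ with $Q_F$.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The representation $KF_M(M)=KE$ contains the regular representation of $G$, and hence contains $V$. Among the functors $F$ such that $V$ occurs in $KF(M)$, choose one with $|F|$ minimal. Then $V$ is $F$-typical.

Now let $F$ be any functor for which $V$ is $F$-typical, so that $V$ occurs in $Q_F$. If $V$ occurs in $KF'(M)$, then $F\preccurlyeq F'$ by Corollary~\ref{cor:subquotient}. The converse follows from \eqref{eq:injections}. Thus $F$ is the least functor for which $V$ occurs in $KF(M)$, and it is unique up to isomorphism.
\end{proof}

\subsection{The endomorphisms of $Q_F$}
By \eqref{eq:R1}, $Q_F=0$ unless $F(M)$ contains a generator $y$. If it does, then the generators in $F(M)$ form the single orbit $Gy$ by Lemma~\ref{lem:orbit}, and so
\begin{equation}\label{eq:cyclic}
Q_F=KG\cdot[y].
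\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
For surjectivity we may assume that $F(M)$ contains a generator $y$. Let $T\in\End_G(Q_F)$. The vector $T[y]$ is fixed by $\Stab_G(y)$, so Proposition~\ref{prop:fixed} with $F'=F$ gives
\[
T[y]=\sum_{\alpha\in\Aut(F)}c_\alpha[\alpha(y)]
\]
for some $c_\alpha\in K$. By \eqref{eq:cyclic}, $T=\Phi_F(M)\bigl(\sum_\alpha c_\alpha\alpha\bigr)$.

For injectivity, suppose that $M=X\oplus Z$ and that there are
\begin{enumerate}
\item[(i)] a generator $x_0\in F(X)$, and
\item[(ii)] a character $\chi:F(Z)\to K^\times$ that is non-trivial on $F_0(Z)$ for every $0\neq F_0\subseteq F$.
\end{enumerate}
This can be arranged when $a_i\geq2|F(M_i)|$ for all $i$. Indeed, let $X$ have one summand $M_i$ for each element of $F(M_i)$, and let $x_0$ be the tuple of all these elements. The complement $Z$ has at least as many summands $M_i$ as $F(M_i)$ has characters. Assign a character to each summand so that every character of every $F(M_i)$ is used, and let $\chi$ be their product.

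Define a linear form on $KF(M)=K\bigl(F(X)\oplus F(Z)\bigr)$ by
\[
\lambda(u_{(x,z)})=\delta_{x,x_0}\,\chi(z).
\]
It respects \eqref{eq:R1} because every $(x_0,z)$ is a generator. It respects \eqref{eq:R2} because $\chi$ sums to zero over every coset of $F_0(Z)$. So $\lambda$ descends to $Q_F$. Put $y=(x_0,0)$. Only the identity of $\Aut(F)$ fixes the generator $x_0$, so $\lambda[\alpha(y)]=\delta_{\alpha,1}$. If $c=\sum_\alpha c_\alpha\alpha$ acts as zero on $Q_F$, then $c_\beta=\lambda(\beta^{-1}c\,[y])=0$ for every $\beta\in\Aut(F)$.
\end{proof}

\begin{remark}\label{rem:sharp}
A more economical choice in (i) and (ii) gives the best possible bound. Take $X$ so that $F_X$ is a projective cover of $F$. Write the socle of $F$ as a direct sum $S_1\oplus\cdots\oplus S_r$ of simple functors. For each $j$ choose $Z_j\in\{M_1,\ldots,M_n\}$ with $S_j(Z_j)\neq0$, and a character $\chi_j$ of $F(Z_j)$ that is non-trivial on $S_j(Z_j)$ and trivial on $S_k(Z_j)$ for $k\neq j$. Every simple subfunctor of $F$ projects onto some $S_j$, so $\prod_j\chi_j$ satisfies (ii). Hence $\Phi_F(M)$ is injective whenever $X\oplus Z_1\oplus\cdots\oplus Z_r$ is a direct summand of $M$. This is the condition that Meir \cite{MeirImage} showed to be necessary and sufficient.
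\end{remark}

\subsection{Consequences for irreducible representations}\label{subsec:consequences}
For an $F$-typical representation $V$, the group $\Aut(F)$ acts on $\wt V=\Hom_G(Q_F,V)$ by $\alpha\cdot T=T\circ\alpha^{-1}$. The isotypic decomposition of $Q_F$ reads
\[
Q_F\cong\bigoplus_V V\otimes\wt V^{*},\qquad \End_G(Q_F)\cong\prod_V\End_K(\wt V^{*}),
\]
where $V$ runs over the $F$-typical representations. Since $K\Aut(F)$ maps onto this product, the representations $\wt V$ are irreducible and pairwise non-isomorphic. When $\Phi_F(M)$ is injective, they exhaust the irreducible representations of $\Aut(F)$.

\section{Degrees and a proof of Theorem C}

Throughout this section every $a_i$ is positive, so a functor that vanishes on $M$ is zero.

\begin{lemma}\label{lem:free}
Suppose that $F(M)$ contains a generator $y$ with $\Stab_G(y)=1$. Then $M=X\oplus Z$ with $F\cong F_X$ and $\Hom_R(Z,X)=0$.
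\end{lemma}

\begin{proof}
Let $I=\{a\in E\mid ay=0\}$. If $a\in I$ is nilpotent then $1+a\in\Stab_G(y)$, so $a=0$. Choose an idempotent $f\in E$ with $fy=y$ and $|fM|$ minimal, and put $X=fM$ and $Z=(1-f)M$. The elements of $\Hom_R(Z,X)=fE(1-f)$ lie in $I$ and have square zero, so they vanish.

Viewing $y$ as an element of $F(X)$, we get an epimorphism $F_X\to F$ whose kernel takes the value $I\cap Ef$ on $M$. Let $a\in I\cap Ef$. Some power $e=(fa)^k$ is an idempotent, and it lies in $I\cap fEf$. Then $f-e$ is an idempotent fixing $y$, so $e=0$ by minimality. Hence $a^{k+1}=a(fa)^k=0$, and so $a=0$. The kernel is therefore zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Since $Q_F\neq0$, there is a generator $y\in F(M)$. By \eqref{eq:cyclic}, the map $T\mapsto T[y]$ embeds $\wt V$ in $V$. By Lemma~\ref{lem:orbit}, the map $\alpha\mapsto\alpha(y)$ embeds $\Aut(F)$ in the orbit $Gy$. Thus
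\[
\dim\wt V\leq\dim V,\qquad |\Aut(F)|\leq|G|/|\Stab_G(y)|\leq |G|.
\]
It remains to treat the case in which $\dim\wt V=\dim V$ and $|\Aut(F)|=|G|$. Then $\Stab_G(y)=1$, and Lemma~\ref{lem:free} gives $M=X\oplus Z$ with $F\cong F_X$, where $X$ and $Z$ have no indecomposable summand in common. By Yoneda's lemma $\Supp(F)=\Supp(X)$. So $\Supp(F)\leq\Supp(M)$, with equality only if $Z=0$.

If $Z=0$ we may take $F=F_M$ and $y=\mathrm{Id}_M$. The isomorphism $G\cong\Aut(F_M)$ sends $g$ to $\alpha_g:\varphi\mapsto\varphi g^{-1}$. We have $\alpha_g^{-1}(y)=gy$, and therefore $(\alpha_g\cdot T)[y]=g\,T[y]$. So the embedding $\wt V\to V$ is $G$-equivariant. It is bijective because the dimensions agree.
\end{proof}

\section{An example}

Let $R=\F_q$, $M=\F_q^d$ and $F=\Hom_R(\F_q^m,-)$, so that $G=\GL_d(\F_q)$ and $\Aut(F)\cong\GL_m(\F_q)$. An element of $F(M)$ is an $m$-tuple of vectors, and it is a generator exactly when the vectors are linearly independent. It is enough to impose \eqref{eq:R2} for simple $F_0$, and these correspond to the lines in $\F_q^m$. By Lemma~\ref{lem:identify}, the part of $K(M^m)$ of tensor rank exactly $m$ is spanned by symbols $[v_1,\ldots,v_m]$, subject only to their vanishing on dependent tuples and to the relations
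\[
\sum_{v\in M}[v_1+c_1v,\ldots,v_m+c_mv]=0,\qquad 0\neq(c_1,\ldots,c_m)\in\F_q^m.
\]
In Remark~\ref{rem:sharp} we have $X=\F_q^m$ and $r=m$. So for $d\geq2m$, functor morphing is a bijection from the irreducible representations of $\GL_d(\F_q)$ of tensor rank $m$ to all the irreducible representations of $\GL_m(\F_q)$, in agreement with \cite{GH}.

\end{document}
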